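\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,amsthm}

\newcommand{\U}{\mathsf{U}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\tree}{\mathsf{sup}}
\newcommand{\iter}{\mathsf{iter}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\defeq}{\mathrel{:=}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\begin{document}

\title[Unordered Trees Without Choice]{Unordered Trees Without Choice:
Infinitary quotient inductive types from univalence}
\author{Claude}
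\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the type of unordered countably branching trees can be
constructed in homotopy type theory from W-types, pushouts and univalence.
This is the standard example of an infinitary quotient inductive type, and
earlier constructions of it from ordinary inductive types and quotients use
a choice principle or excluded middle. We use neither. The type we construct
lies one universe above its signature. With propositional resizing the
increase disappears, and we obtain all image preserving QW-types, as well as
many whose equations involve nested terms.

This answers, for univalent foundations, Swan's question of whether image
preserving QW-types exist constructively. Swan posed the question for the set
theory IZF, and there our answer is only partial: we prove existence when the
equations move each argument among finitely many positions. The same method
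gives small final coalgebras for the finite and countable powerset functors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quotient inductive type~\cite{AK16,ACDKN} is generated simultaneously by
constructors and equations. When all constructors are finitary, this adds
nothing to a type theory with inductive types and quotients, because one can
generate the terms first and impose the equations afterwards. Infinitary
constructors behave differently. The example usually given is the set $T$ of
\emph{unordered countably branching trees}, generated by
\begin{equation} \label{eq:trees}
\begin{gathered}
 \leaf : T \qquad \node : (\N \to T) \to T \\
 \node(f) = \node(f \circ \pi)
   \quad \text{for all } \pi : \N \simeq \N .
\end{gathered}
\end{equation}
To define $\node$ on a quotient of ordered trees, one must lift a sequence of
equivalence classes to a sequence of trees, and this is an instance of
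countable choice. Examples of this kind are behind the folklore, recorded by
Fiore, Pitts and Steenkamp~\cite{FPS20}, that infinitary quotient inductive
types are more expressive than inductive types and quotients together.

Two ways of constructing $T$ are known. The first uses a weak choice principle
called WISC, and produces initial algebras for all infinitary equational
theories, known as \emph{QW-types}~\cite{FPS22}. Some such assumption is needed
at this level of generality: Blass~\cite{Blass} found a theory that has no
initial algebra in Gitik's model of ZF~\cite{Gitik}. The second is due to
Swan~\cite{Swan}, who works in ZF and treats the \emph{image preserving}
QW-types, of which $T$ is one. His proof extends Jech's
theorem~\cite{Jech} that the hereditarily countable sets form a set, and it
depends on the fact that every set of ordinals is isomorphic to an ordinal.
That fact is classical, and Swan left open whether image preserving QW-types
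exist constructively.

\subsection{Trees of shapes}

This paper shows that they do exist in homotopy type theory~\cite{hottbook}.
The idea is to obtain $T$ as a \emph{subtype} of a W-type, so that there is
never anything to lift. A node of $T$ has a set of children, together with a
\emph{shape} recording how often each child occurs. By univalence, isomorphic
shapes are equal. The symmetries in (\ref{eq:trees}) are thus present as paths
in the type of shapes, and need not be imposed on trees. The W-type over the
shapes is not a set, but the trees that hereditarily list each child only once
do form a set. This last step is Gylterud's construction of the iterative
sets~\cite{Gylterud}, which we adapt to equational theories.

The outcome is Theorem~\ref{thm:tight}: for a class of equations including
(\ref{eq:trees}), the QW-type exists in the next universe, and it eliminates
into all universes. No axiom other than univalence is used. Under propositional
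resizing, the type of shapes is small, and so is the QW-type.

\subsection{Rankings}

To reach further equations we introduce \emph{rankings}. A ranking is a model
of the equations with a well-founded relation along which the infinitary
operations increase. Theorem~\ref{thm:ranking} states that one ranking is
enough to construct the QW-type. Applied to the hereditarily small sets, which
Theorem~\ref{thm:tight} provides, it gives all image preserving QW-types. It
also allows these to be combined with equations such as associativity. Swan
observes that his method does not apply to free monoids and asks for a
generalisation. Theorem~\ref{thm:ranking} provides one, and it is new also
in ZF.

\subsection{Set theory}

Swan's question is stated for the intuitionistic set theory IZF. We do not
settle it in that form. Theorem~\ref{thm:ranking} is valid in IZF, but our
construction of the hereditarily small sets uses univalence. What we prove in
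IZF is that the existence of these sets is the only missing step, and that a
different ranking is available when the equations move each argument among
finitely many positions.

\paragraph{Overview of paper}
Section~\ref{sec:qw} fixes the type theory and recalls QW-types.
Section~\ref{sec:shapes} contains the main construction, and
Section~\ref{sec:rankings} extends it using rankings. Final coalgebras are
constructed in Section~\ref{sec:coinductive}, and Section~\ref{sec:izf} turns
to set theory. Sections~\ref{sec:related} and~\ref{sec:conclusion} cover related
work and the remaining problems. Proofs of three auxiliary lemmas are in the
appendix.

\section{QW-types}
\label{sec:qw}

We work in Martin-L\"of type theory with W-types and a cumulative hierarchy of
univalent universes closed under pushouts. No recursive higher inductive types
are assumed. Truncations and set quotients can be constructed in this
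theory~\cite{Rijke}. Existential statements, images and surjections are
understood in the truncated sense.

Fix a universe $\U$, and let $\U^+$ be the next one. A type is \emph{small} if
it is equivalent to a type in $\U$, and \emph{locally small} if its identity
types are small. By univalence, both are propositions. We use the following
theorem of Rijke~\cite{Rijke}.

\begin{theorem}[Replacement] \label{thm:replacement}
If $f : X \to Y$ has small domain and locally small codomain, then the image of
$f$ is small.
\end{theorem}

By \emph{resizing} we mean the assumption that there is a type $\Omega : \U$ of
propositions such that every proposition, in any universe, is equivalent to one
in $\Omega$. For every universe except the lowest, this follows from the
propositional resizing axiom of~\cite{hottbook}. Resizing is assumed only where
we say so. Under it we write $\Pow(X)$ for $X \to \Omega$.

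A \emph{signature} consists of a set $A : \U$ of constructors and a family of
sets $B : A \to \U$ of arities. An \emph{algebra} is a set $X$, in any universe,
with an operation $a_X : (B_a \to X) \to X$ for each $a : A$. A \emph{system of
equations} is a set $E : \U$ together with, for each $e : E$, a set $V_e : \U$
of variables and two well-founded terms over $V_e$. A \emph{model} is an algebra
in which these two terms have the same value under every $h : V_e \to X$.

\begin{definition}
A \emph{QW-type} for a system of equations is a model with exactly one
homomorphism to every model in every universe.
\end{definition}

The dependent eliminator into families of sets follows, with its computation
rule holding up to a path, by applying initiality to the total space of the
family.

\begin{definition} \label{def:tight}
An equation is \emph{flat} if it is given by constructors $a, a'$ and maps
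$l : B_a \to V$ and $r : B_{a'} \to V$, and states that
\[ a_X(h \circ l) = a'_X(h \circ r) \quad \text{for all } h : V \to X. \]
It is \emph{image preserving}~\cite{Swan} if moreover $\im\, l = \im\, r$, and
\emph{tight} if $l$ and $r$ are both surjective.
\end{definition}

A tight equation is thus an image preserving equation with no unused variables.
The equations (\ref{eq:trees}) are tight. Unused variables cannot simply be
discarded, since constructively a map on $\im\, l$ need not extend to $V$. They
are dealt with in Section~\ref{sec:rankings}.

\section{Trees of shapes}
\label{sec:shapes}

In this section we fix a signature and a system of tight equations. For a set
$X$, let
\[ F X \defeq \big(\Sigma (a : A).\, B_a \to X\big) / {\sim} \]
where $\sim$ is the equivalence relation generated by
$(a, h \circ l) \sim (a', h \circ r)$, for each equation $(a,a',V,l,r)$ and each
$h : V \to X$. Write $[a,f]$ for the class of $(a,f)$. Setting
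$F(g)[a,f] \defeq [a, g \circ f]$ makes $F$ a functor. Models of the equations
are the same as $F$-algebras $\xi : F X \to X$, and the two notions of
homomorphism agree.

\begin{lemma} \label{lem:support}
Each $u : F X$ has a \emph{support} $\supp\, u \subseteq X$, determined by
$\supp [a,f] = \im\, f$.
\begin{enumerate}
\item For $g : X \to Y$, the support of $F(g)\,u$ is the image of $\supp\, u$
under $g$.
\item If $i : Y \to X$ is injective then so is $F(i)$, and its image consists of
the $u$ with $\supp\, u \subseteq \im\, i$.
\end{enumerate}
\end{lemma}

\subsection{Shapes}

Say that $u : F D$ is \emph{full} if its support is all of $D$. The type of
\emph{shapes} and the family of their positions are
\[
 \Sh \defeq \Sigma (D : \Set_\U).\, \{u : F D \mid u \text{ is full}\},
 \qquad \Pos(D,u) \defeq D .
\]
The type $\Sh$ lies in $\U^+$. By univalence,
\begin{equation} \label{eq:shape:paths}
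 \big((D,u) = (D',u')\big) \simeq \Sigma (e : D \simeq D').\, F(e)\,u = u'
\end{equation}
so $\Sh$ is locally small. It is usually not a set. For unordered trees, the
loops at the shape $(\N, [\node, \mathsf{id}])$ are the permutations of $\N$.

For any type $Y$, write $D \emb Y$ for the type of embeddings and define
\[ G Y \defeq \Sigma ((D,u) : \Sh).\, D \emb Y . \]

\begin{lemma} \label{lem:factor}
The type $GY$ is a set. If $Y$ is a locally small set, then the map
\[ \varphi : G Y \to F Y, \qquad \varphi((D,u),i) \defeq F(i)\,u \]
is an equivalence, and $\supp\,\varphi((D,u),i) = \im\, i$.
\end{lemma}

\begin{proof}
A path from $(D,i)$ to $(D',i')$ in $\Sigma (D : \Set_\U).\, D \emb Y$ is an
equivalence $e : D \simeq D'$ with a path $i' \circ e = i$. Since $i'$ is an
embedding, lifts of $i$ along $i'$ form a proposition, so this $\Sigma$-type is
a set. The type $GY$ is the total space of a family of sets over it, and is
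therefore a set.

Let $Y$ be a locally small set. The formula for the support follows from
Lemma~\ref{lem:support}(1) and fullness of $u$. As $\varphi$ is a map between
sets, it remains to show that it is surjective and injective.

Let $v = [a,f] : FY$. By Theorem~\ref{thm:replacement} the image of $f$ is
small, so there is an embedding $i : D \emb Y$ with $D : \Set_\U$ and
$\im\, i = \supp\, v$. By Lemma~\ref{lem:support}(2), $v = F(i)\,u$ for some
$u$. The image of $\supp\, u$ under the injection $i$ is $\im\, i$, so $u$ is
full.

Suppose $F(i)\,u = F(i')\,u'$ with $u$ and $u'$ full. Taking supports gives
$\im\, i = \im\, i'$, so there is an $e : D \simeq D'$ with $i' \circ e = i$.
Then $F(i')(F(e)\,u) = F(i')\,u'$, and so $F(e)\,u = u'$ by
Lemma~\ref{lem:support}(2). By univalence, $e$ identifies $((D,u),i)$ with
$((D',u'),i')$.
\end{proof}

\subsection{The initial algebra}

Let $W : \U^+$ be the W-type with constructor
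\[ \tree : \big(\Sigma (\sigma : \Sh).\, \Pos\,\sigma \to W\big) \to W . \]
Define a proposition $\iter(w)$ by recursion on $w$:
\[
 \iter(\tree(\sigma, g)) \defeq
 (g \text{ is an embedding}) \times \Pi d .\, \iter(g\,d) .
\]
Let $Q \defeq \Sigma (w : W).\, \iter(w)$.

\begin{lemma} \label{lem:fold}
The constructor $\tree$ restricts to an equivalence $\fold : G Q \simeq Q$, and
$Q$ is a locally small set.
\end{lemma}

\begin{proof}
The map $\tree$ is an equivalence. A map $g : D \to W$ all of whose values
satisfy $\iter$ is the same as a map $i : D \to Q$. The projection $Q \to W$ is
an embedding, so $g$ is an embedding exactly when $i$ is. Hence $\tree$
restricts to $GQ \simeq Q$, and $Q$ is a set by the first part of
Lemma~\ref{lem:factor}.

The identity types of $Q$ are those of $W$. We show by induction on $w$ that
$w = w'$ is small for every $w'$. The type
$\tree(\sigma,g) = \tree(\sigma',g')$ is equivalent to
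\[
 \Sigma (p : \sigma = \sigma').\, \Pi (d : \Pos\,\sigma).\, g\,d = g'(p_* d).
\]
Here $\sigma = \sigma'$ is small by (\ref{eq:shape:paths}), $\Pos\,\sigma$ is
small, and the innermost type is small by the induction hypothesis.
\end{proof}

Induction on $W$ gives an induction principle for $Q$: a property holds
throughout $Q$ if it holds of $\fold(\sigma,i)$ whenever it holds of all values
of $i$. By Lemmas~\ref{lem:factor} and~\ref{lem:fold}, $Q$ is an $F$-algebra
with structure map $\fold \circ \varphi^{-1}$.

\begin{theorem} \label{thm:tight}
Every system of tight equations has a QW-type, namely $Q$. It is a locally small
set in $\U^+$. Under resizing it is small.
\end{theorem}

\begin{proof}
Let $(X,\xi)$ be an $F$-algebra in any universe. Since $\varphi$ is an
equivalence, a map $h : Q \to X$ is a homomorphism if and only if
\begin{equation} \label{eq:hom}
 h(\fold((D,u),i)) = \xi(F(h \circ i)\,u)
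\end{equation}
for all $((D,u),i) : GQ$. Define $\bar h : W \to X$ by the recursion
\[ \bar h(\tree((D,u),g)) \defeq \xi(F(\bar h \circ g)\,u). \]
Its restriction to $Q$ satisfies (\ref{eq:hom}). Any two solutions of
(\ref{eq:hom}) agree, by induction on $Q$.

Now assume resizing. The pairs $(a,R)$ of a constructor $a$ and an
$\Omega$-valued equivalence relation $R$ on $B_a$ form a small type. Send
$(a,R)$ to the shape $(B_a/R, [a,q_R])$, where $q_R$ is the quotient map. This
is a surjection onto $\Sh$. Indeed, if $u = [a,f] : FD$ is full then $f$ is
surjective. For $R$ the kernel of $f$, the induced bijection $e : B_a/R \to D$
satisfies $F(e)[a,q_R] = u$, so (\ref{eq:shape:paths}) applies.

As $\Sh$ is locally small, it is small by Theorem~\ref{thm:replacement}. Hence
$W$ is small, and so is its subtype $Q$.
\end{proof}

\begin{example}
For the equations (\ref{eq:trees}), Theorem~\ref{thm:tight} constructs the
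unordered countably branching trees. Given $f : \N \to Q$, the tree $\node(f)$
has the image of $f$ as its set of positions. Its shape is the class of the
surjection from $\N$ onto that image, and its immediate subtrees are the
elements of the image themselves. No representatives are chosen. The same
applies with $\N$ replaced by any small set, and with the permutations
restricted to any subgroup.
\end{example}

\section{Rankings}
\label{sec:rankings}

From here until the end of Section~\ref{sec:coinductive} we assume resizing.
In this section the equations are arbitrary. We suppose that the constructors
are partitioned into \emph{strict} ones, of any arity, and \emph{finitary} ones,
each of arity $\Fin(n)$ for some $n$. Declaring all constructors strict is
always allowed. A relation is \emph{well-founded} if every element is accessible
in the inductive sense~\cite[Section~10.3]{hottbook}.

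\begin{definition} \label{def:ranking}
A \emph{ranking} is a small model $S$ with a well-founded proposition-valued
relation $\prec$ such that, for all $a : A$, $f : B_a \to S$ and $b : B_a$,
\begin{enumerate}
\item if $a$ is strict, then $f(b) \prec a_S(f)$;
\item if $a$ is finitary and $t \prec f(b)$, then $t \prec a_S(f)$.
\end{enumerate}
\end{definition}

\begin{theorem} \label{thm:ranking}
Every system of equations that has a ranking has a small QW-type.
\end{theorem}

The proof is by Freyd's criterion for an initial
object~\cite[Section~V.6]{MacLane}. The ranking supplies the solution set, in
the following form.

\begin{lemma} \label{lem:solution}
Given a ranking, there is a small set $Z$ such that every model $X$ receives a
homomorphism from a model that injects into $Z$.
\end{lemma}

\begin{proof}
For a set $C$, let $\Tm(C)$ be the set of finite terms built from variables in
$C$ using the finitary constructors. For a family of sets $K$ over the
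predecessors of $s : S$, put
\[
 C_s(K) \defeq \Sigma (a \text{ strict}).\,
    B_a \to \Sigma (t \prec s).\, K_t .
\]
By well-founded recursion, define small sets $Z_s$ with bijections
\[ Z_s \simeq \Pow\big(\Tm(C_s(Z_{(-)}))\big), \]
and let $Z \defeq \Sigma (s : S).\, Z_s$.

Let $X$ be a model, and let $Y$ be the intersection of all subalgebras of
$X \times S$. Then $Y$ is a model and projects homomorphically to $X$. Write
$Y_s$ for the set of $x : X$ with $(x,s) \in Y$. Let
\[ \ev_s : \Tm(C_s(Y_{(-)})) \to X \]
send a variable $(a, \lambda b.\,(t_b, x_b))$ to $a_X(\lambda b.\, x_b)$, and
interpret the finitary constructors as in $X$.

We claim that $Y_s \subseteq \im\, \ev_s$ for all $s$. By minimality of $Y$, it
suffices to show that the pairs $(x,s) \in Y$ with $x \in \im\,\ev_s$ form a
subalgebra. Let $(x_b,s_b)$, for $b : B_a$, be such pairs, and put
$x \defeq a_X(\lambda b.\, x_b)$ and $s \defeq a_S(\lambda b.\, s_b)$.
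\begin{itemize}
\item If $a$ is strict, then each $s_b \prec s$. So
$(a, \lambda b.\,(s_b,x_b))$ is a variable, and $\ev_s$ sends it to $x$.
\item If $a$ is finitary, then every predecessor of $s_b$ is a predecessor of
$s$, so $\im\,\ev_{s_b} \subseteq \im\,\ev_s$. Pick a term with value $x_b$ for
each of the finitely many $b$. Applying $a$ to these gives a term with
value $x$.
\end{itemize}

We now construct injections $c_s : Y_s \to Z_s$ by well-founded recursion. The
injections $c_t$ for $t \prec s$ induce an injection
\[ j : \Tm(C_s(Y_{(-)})) \to \Tm(C_s(Z_{(-)})). \]
Define $c_s(x) \defeq \{\, j(\tau) \mid \ev_s(\tau) = x \,\}$. Suppose
$c_s(x) = c_s(x')$. By the claim there is a $\tau$ with $\ev_s(\tau) = x$. Then
$j(\tau) = j(\tau')$ for some $\tau'$ with $\ev_s(\tau') = x'$. Hence
$\tau = \tau'$ and $x = x'$. Together the $c_s$ give an injection of $Y$
into $Z$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:ranking}}
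The subsets of $Z$ equipped with a model structure form a small set. Let $P$ be
the product of all these models. It is a small model. By
Lemma~\ref{lem:solution}, every model $X$ receives a homomorphism from one of
the factors, and hence from $P$. Let $I$ be the intersection of all subalgebras
of $P$. Then $I$ is a small model with a homomorphism to every model. The
equaliser of two homomorphisms out of $I$ is a subalgebra of $I$, and so is all
of $I$.
\end{proofof}

\subsection{Hereditarily small sets}

Every signature has a \emph{complete} system of tight equations. It consists of
all $(a, a', B_a/R, q_R, r)$, where $R$ is an $\Omega$-valued equivalence
relation on $B_a$ and $r : B_{a'} \to B_a/R$ is a surjection.

\begin{lemma} \label{lem:complete}
For the complete system, $\supp$ is a bijection from $FX$ to the set of subsets
of $X$ that are images of maps $B_a \to X$.
\end{lemma}

\begin{proof}
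Surjectivity is clear. Let $f : B_a \to X$ and $f' : B_{a'} \to X$ have the same
image, and let $R$ be the kernel of $f$. Then $f = h \circ q_R$ with $h$
injective, and $f' = h \circ r$ for a surjection $r$. So $[a,f] = [a',f']$.
\end{proof}

Given a signature $(A,B)$, form a second one whose constructors are the finite
lists $c = (a_1, \dots, a_n)$ of elements of $A$, with arities
$B^*_c \defeq B_{a_1} + \dots + B_{a_n}$. Let $H$ be the small QW-type that
Theorem~\ref{thm:tight} gives for its complete system. The structure map
$FH \to H$ is a bijection. Write $x \in y$ if $x$ lies in the support of the
element of $FH$ corresponding to $y$.

The members of $\fold(\sigma,i)$ are the values of $i$, so $\in$ is well-founded
by induction on $H$. By Lemma~\ref{lem:complete}, an element of $H$ is
determined by its members, and the subsets of $H$ that occur as sets of members
are exactly the images of maps $B^*_c \to H$. Concatenating lists shows that
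these subsets are closed under finite unions. We can therefore make $H$ an
algebra for the original signature by
\[
 a_H(f) \defeq
 \begin{cases}
  \{\, f(b) \mid b : B_a \,\} & \text{if $a$ is strict,} \\
  \bigcup_{b : B_a} f(b)      & \text{if $a$ is finitary.}
 \end{cases}
\]
Both conditions of Definition~\ref{def:ranking} hold with $\in$ for $\prec$.

\begin{corollary} \label{cor:H}
Assume resizing. Every system of equations that holds in $H$ has a small
QW-type. In particular, all image preserving QW-types exist in $\U$.
\end{corollary}

\begin{proof}
If the equations hold in $H$, then $H$ is a ranking. For the second statement,
declare all constructors strict. If $\im\, l = \im\, r$, then $a_H(h \circ l)$
and $a'_H(h \circ r)$ have the same members.
\end{proof}

\begin{example} \label{ex:merge}
Take a strict constructor $\node$ of arity $\N$, and finitary constructors $0$
and $\oplus$ of arities $0$ and $2$. Impose the permutation equations of
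(\ref{eq:trees}), the commutative monoid laws for $0$ and $\oplus$, and
\[ \node(f) \oplus \node(g) = \node(f(0), g(0), f(1), g(1), \dots). \]
Associativity and the last equation are not flat. All the equations hold in
$H$, so the QW-type exists.
\end{example}

\begin{example}
If all constructors are declared finitary, then the one-element model with the
empty relation is a ranking, whatever the equations are. So
Theorem~\ref{thm:ranking} also covers every finitary theory.
\end{example}

\section{Coinductive types}
\label{sec:coinductive}

Shapes can be used for final coalgebras as well. Fix a system of tight
equations, with functor $F$, and recall that $\Sh$ is small under resizing. Let
\[ P X \defeq \Sigma (\sigma : \Sh).\, \Pos\,\sigma \to X . \]
Ahrens, Capriotti and Spadotti~\cite{ACS} show that the limit $M$ of the tower
$1 \leftarrow P1 \leftarrow P^2 1 \leftarrow \cdots$ has a structure map
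$\out : M \to PM$ making it the final $P$-coalgebra. The type $M$ is small. As
the tower does not depend on the universe in which it is formed, $M$ is final
among coalgebras in all universes.

The next lemma is the standard argument by greatest
congruences~\cite{AczelMendler,Barr}.

\begin{lemma} \label{lem:congruence}
If a small $F$-coalgebra receives a morphism from every $F$-coalgebra, then one
of its quotients is a final $F$-coalgebra.
\end{lemma}

\begin{theorem} \label{thm:final}
Assume resizing. For every system of tight equations, $F$ has a small final
coalgebra.
\end{theorem}

\begin{proof}
Let $M_0$ be the set truncation of $M$, with unit $\eta : M \to M_0$. Since
$FM_0$ is a set, we can define $d : M_0 \to FM_0$ by
\[
 d(\eta\, m) \defeq F(\eta \circ g)\,u
 \quad \text{where } \out\, m = ((D,u),g).
\]
Let $c : X \to FX$ be an $F$-coalgebra. Under resizing every set is locally
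small, so Lemma~\ref{lem:factor} gives a map $\varphi^{-1} \circ c : X \to GX$.
Forgetting that the second components are embeddings makes $X$ a
$P$-coalgebra. Let $\beta : X \to M$ be the resulting morphism. If
$\varphi^{-1}(c\,x) = ((D,u),i)$, then
$\out(\beta\, x) = ((D,u), \beta \circ i)$, and so
\[
 d(\eta(\beta\, x)) = F(\eta \circ \beta \circ i)\,u
   = F(\eta \circ \beta)(c\,x).
\]
Thus $\eta \circ \beta$ is a morphism of $F$-coalgebras, and
Lemma~\ref{lem:congruence} applies to $(M_0,d)$.
\end{proof}

\begin{example}
For $A = \N$ and $B_n = \Fin(n)$, Lemma~\ref{lem:complete} shows that the
functor of the complete system is the Kuratowski finite powerset. For two
constructors of arities $0$ and $\N$, it sends $X$ to the set of its empty or
enumerable subsets. Taking permutations as the only equations gives finite and
countable multisets instead. All four functors have small final coalgebras.
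\end{example}

\section{Set theory}
\label{sec:izf}

We now work in IZF, where a QW-type is a set that is initial among models. The
proof of Theorem~\ref{thm:ranking} uses only subsets, power sets, products and
recursion on a well-founded relation. It is therefore also a proof in IZF, with
``small set'' read as ``set''. The same is true of the proof of
Lemma~\ref{lem:complete}.

For a signature $(A,B)$, let $H(B)$ be the least class that contains the image
of every map $B_a \to H(B)$. Swan~\cite{Swan} relates this class to QW-types
using excluded middle. The relation also holds constructively.

\begin{proposition} \label{prop:equiv}
In IZF, all image preserving QW-types for a signature $(A,B)$ exist if and only
if $H(B)$ is a set.
\end{proposition}

\begin{proof}
If $H(B)$ is a set then, with $\in$ and all constructors strict, it is a ranking
for every image preserving system.

Conversely, let $I$ be the QW-type of the complete system. Its structure map
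$FI \to I$ is a bijection by Lambek's lemma. By Lemma~\ref{lem:complete}, this
gives $I$ an extensional membership relation. The accessible elements form a
subalgebra, so the relation is well-founded. The Mostowski collapse
$\pi : I \to V$ is therefore defined and injective, and its image is contained
in $H(B)$ by induction. Every map from $B_a$ into the image of $\pi$ lifts
uniquely to $I$. So the image of $\pi$ is closed under the rule defining $H(B)$,
and equals $H(B)$.
\end{proof}

In ZF, the classes $H(B)$ are sets~\cite{Jech,Holmes,Swan}. Applying this to
the arities $B^*$ shows that Corollary~\ref{cor:H} holds in ZF, and with it
Example~\ref{ex:merge}. In IZF we cannot prove that $H(B)$ is a set, but for
some equations it can be replaced by a set of trees.

Let $L$ be a set, and let $T \subseteq L^*$ be a prefix-closed set of words.
Write $v <_T w$ if $v \in T$ and $v = wk$ for some $k \in L$. Call $T$
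\emph{well-founded} if $<_T$ is a well-founded relation on $L^*$. Put
$T/w \defeq \{\, v \mid wv \in T \,\}$.

\begin{lemma} \label{lem:union}
A union of a Kuratowski finite family of well-founded prefix-closed sets is
well-founded.
\end{lemma}

\begin{theorem} \label{thm:izf}
Let $\lambda_a : B_a \to L$, for $a \in A$, be maps with Kuratowski finite
fibres. Consider a system of flat equations $(a,a',V,l,r)$ such that, for every
$k \in L$, the image of $\lambda_a^{-1}(k)$ under $l$ equals the image of
$\lambda_{a'}^{-1}(k)$ under $r$. Then IZF proves that its QW-type exists.
\end{theorem}

\begin{proof}
We construct a ranking with all constructors strict. Let $S$ be the set of
well-founded prefix-closed subsets of $L^*$ that contain the empty word
$\varepsilon$. For $f : B_a \to S$, define
\[
 a_S(f) \defeq \{\varepsilon\} \cup
   \{\, \lambda_a(b)\,v \mid b \in B_a,\ v \in f(b) \,\}.
\]
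Call this set $T$. It is prefix-closed. For each $k$, the set $T/k$ is the union
of the $f(b)$ with $\lambda_a(b) = k$, so it is well-founded by
Lemma~\ref{lem:union}. Induction on $v$ along $<_{T/k}$ shows that every word
$kv$ is accessible for $<_T$. Hence so is $\varepsilon$, and $T \in S$. The
operation depends on $f$ only through the images of the fibres of $\lambda_a$,
so the equations hold in $S$.

Let $T \prec T'$ mean that $T \subseteq T'/k$ for some $k \in L$. Then
$f(b) \prec a_S(f)$. To see that $\prec$ is well-founded, fix $T' \in S$. We
show by induction on $w$ along $<_{T'}$ that every $T \in S$ with
$T \subseteq T'/w$ is accessible. If $T'' \in S$ and $T'' \subseteq T/k$, then
$T'' \subseteq T'/wk$. Since $\varepsilon \in T''$, we have $wk <_{T'} w$, so
$T''$ is accessible by the induction hypothesis. Taking $w = \varepsilon$ shows
that $T'$ is accessible. Theorem~\ref{thm:ranking} now applies.
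\end{proof}

\begin{example}
Consider trees with a leaf and a constructor of arity $\N \times 2$, where for
any decidable set of numbers $n$ one may exchange the subtrees at $(n,0)$ and
$(n,1)$. The quotient construction again calls for countable choice.
Theorem~\ref{thm:izf} applies with $L = \N$ and the first projection. It does
not apply to (\ref{eq:trees}), where every position can be moved to every other.
\end{example}

\section{Related work}
\label{sec:related}

QW-types were introduced by Fiore, Pitts and Steenkamp~\cite{FPS20}, who first
constructed them using sized types and later using WISC~\cite{FPS22}. The second
construction covers all equations, but relies on that choice principle. The
constructive initial algebra theorems of Pitts and
Steenkamp~\cite{PittsSteenkamp} and van den Berg~\cite{vdBerg} assume that the
functor preserves colimits of a suitable well-founded shape. Our construction
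does not pass through such colimits. Lumsdaine and Shulman~\cite{LS} adapt
Blass's theory to a higher inductive type that cannot be proved to exist in ZF.
This is compatible with our results, which restrict the equations.

The closest result to ours is Swan's theorem~\cite{Swan}, which builds on
Jech~\cite{Jech} and Holmes~\cite{Holmes}. The definition of image preserving
equations is his, as is the observation that they hold in the hereditarily small
sets. These authors bound the ranks of elements by a classical argument about
order types. In Section~\ref{sec:shapes} the bound comes instead from the
smallness of a groupoid. W-types with reductions, which Swan also discusses,
are not covered by rankings, because they equate a term with one of its
subterms.

The restriction of a W-type to hereditary embeddings is due to
Gylterud~\cite{Gylterud}, and was extended to higher truncation levels by
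Gylterud and Stenholm~\cite{GS}. They use it to model material set theory, with
all small types as arities. What is new here is the decoration of each arity by
a full element of $F$, which yields the initial algebra of an equational theory,
and the observation that the resulting shapes are small. Representing
symmetries of data types by groupoids of shapes is a known
idea~\cite{Kock,JoramVeltri}. By itself it gives a groupoid of trees, and
passing to the set truncation of that groupoid brings back the lifting problem.

Veltri~\cite{Veltri} obtains the final coalgebra of the finite powerset functor
in three ways: from the primitive coinductive types of Cubical Agda, as a
quotient using the axiom of choice, and by Worrell's construction using
countable choice and the lesser limited principle of omniscience. Joram and
Veltri~\cite{JoramVeltri} carry out a similar analysis for finite multisets.
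Gylterud, Stenholm and Veltri~\cite{GSV} adapt the theorem of Aczel and
Mendler~\cite{AczelMendler} to homotopy type theory with resizing, obtaining a
large model of anti-foundation. Theorem~\ref{thm:final} uses the same quotient
step, applied to a small weakly final coalgebra.

\section{Conclusion and future work}
\label{sec:conclusion}

In the presence of univalence, the motivating example of an infinitary quotient
inductive type needs neither choice, nor excluded middle, nor a new type former.
With resizing, the same holds for every image preserving QW-type and for every
system of equations that is valid in the hereditarily small sets, with no
increase in universe level.

Two questions remain. The first is Swan's problem for IZF, which by
Proposition~\ref{prop:equiv} asks exactly whether the classes $H(B)$ are sets.
Our proof does not transfer, since set theory has no counterpart of a W-type
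over a groupoid of shapes. The second is whether the unordered trees can be
shown to be small without resizing. Our only use of resizing in
Theorem~\ref{thm:tight} is to make the equivalence relations on an arity form a
small type. It would be enough to find a small family of propositions containing
all equalities between trees.

\appendix
\section{Appendix}

\subsection{Omitted proofs Section~\ref{sec:shapes}}

\begin{proofof}{Lemma~\ref{lem:support}}
In a tight equation $l$ and $r$ are surjective, so $h \circ l$ and $h \circ r$
both have the same image as $h$. The support is therefore well defined, and (1)
is immediate.

For (2), if $\im\, f \subseteq \im\, i$ then $f = i \circ g$ for a unique $g$,
and $[a,f] = F(i)[a,g]$. The converse inclusion follows from (1).

For injectivity, suppose $[a, i \circ g] = [a', i \circ g']$. Quotients are
effective, so there is a finite zigzag of generating steps from
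$(a, i \circ g)$ to $(a', i \circ g')$. We show by induction along it that each
entry has the form $(c, i \circ k)$ with $(c,k) \sim (a,g)$. Let the next step
go from $(c, h \circ l)$ to $(c', h \circ r)$, where $h \circ l = i \circ k$.
As $l$ is surjective, $h = i \circ h'$ for a unique $h'$. As $i$ is injective,
$h' \circ l = k$. The next entry is then $(c', i \circ h' \circ r)$, and
$(c', h' \circ r) \sim (c,k)$. Steps in the other direction are symmetric. At
the last entry, injectivity of $i$ gives $(a',g') \sim (a,g)$.
\end{proofof}

\subsection{Omitted proofs Section~\ref{sec:coinductive}}

\begin{proofof}{Lemma~\ref{lem:congruence}}
Call an $\Omega$-valued equivalence relation $R$ on a coalgebra $(Y,d)$ a
\emph{congruence} if $F(q_R) \circ d$ is constant on $R$-classes. Equivalently,
$Y/R$ has a coalgebra structure making $q_R$ a morphism. In particular, the
kernel of a surjective morphism is a congruence.

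Let $(Y,d)$ be the given coalgebra, and let $R^*$ be the equivalence relation
generated by all congruences on it. For each congruence $R$, the map $q_{R^*}$
factors through $q_R$. So the kernel of $F(q_{R^*}) \circ d$ contains every
congruence, and hence contains $R^*$. Thus $R^*$ is a congruence. Let $(N,n)$ be
the quotient coalgebra. It is small and receives a morphism from every
coalgebra.

Let $f, g : (X,c) \to (N,n)$ be two morphisms, and let $R$ be the equivalence
relation on $N$ generated by the pairs $(f\,x, g\,x)$. Then
$q_R \circ f = q_R \circ g$, so
\begin{align*}
 F(q_R)(n(f\,x)) &= F(q_R \circ f)(c\,x) \\
   &= F(q_R \circ g)(c\,x) = F(q_R)(n(g\,x)).
\end{align*}
Hence $R$ is a congruence on $N$. The composite $Y \to N \to N/R$ is a
surjective morphism, so its kernel is contained in $R^*$. This means that $R$ is
equality, and $f = g$.
\end{proofof}

\subsection{Omitted proofs Section~\ref{sec:izf}}

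\begin{proofof}{Lemma~\ref{lem:union}}
The empty set is well-founded, so by induction on the length of an enumeration
it suffices to treat the union of two sets $T$ and $T'$. Below, ``accessible''
refers to $<_{T \cup T'}$. We prove the following by induction on $w$ along
$<_{T'}$:
\begin{center}
if every $v <_T w$ is accessible, then so is $w$.
\end{center}
Assume that every $v <_T w$ is accessible, and let $v <_{T \cup T'} w$. If
$v \in T$, then $v$ is accessible by assumption. If $v \in T'$, the induction
hypothesis applies to $v$, so it suffices to show that every $v' <_T v$ is
accessible. Given such a $v'$, prefix closure gives $v \in T$. Then $v$ is
accessible by assumption, and hence so is its predecessor $v'$. This shows that
$w$ is accessible.

Induction along $<_T$ now shows that every word is accessible.
\end{proofof}

\end{document}
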